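\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ct}{C_{\mathrm{tem}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Exponential mixing of stochastic reaction-diffusion equations on the line beyond dissipativity and small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

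\begin{abstract}
\noindent
This paper concerns the long-time behaviour of
\[
du(t,x)=\tfrac12\partial_{xx}u(t,x)\,dt+b(u(t,x))\,dt+\sigma(u(t,x))\,W(dt,dx),\qquad t\ge0,\ x\in\R,
\]
with space-time white noise $W$ and a coefficient $\sigma$ of Lipschitz constant $L_\sigma$. Shang, Zhai and Zhang proved exponential mixing when $b$ is dissipative with a constant $\alpha>L_\sigma^4/8$. We replace dissipativity by
\[
b(x)-b(y)\le A-\alpha(x-y),\qquad x\ge y,
\]
and prove exponential contractivity, existence and uniqueness of the invariant measure, and exponential mixing whenever $A=0$ or $A<12^{-1/4}\alpha^{3/4}\inf|\sigma|$. There is no condition on $L_\sigma$. The result covers dissipative drifts with any Lipschitz $\sigma$, the drift $-u^3$ with any non-degenerate $\sigma$, and the double-well drift $u-u^3$ when $\inf|\sigma|\ge4.1$. Mixing holds in the Wasserstein metric $W_p$ for a range of $p$ that is optimal up to its endpoint. For superlinear drifts with any number of wells, we show that uniform exponential mixing is an open condition on a non-degenerate $\sigma$. It holds near every nonzero constant, however small.

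\vspace{3mm}
\noindent\textbf{Keywords:} Stochastic Allen--Cahn equation; multiplicative white noise; invariant measures; exponential mixing; reflection coupling; unbounded domains.

\vspace{3mm}
\noindent\textbf{AMS Subject Classification:} Primary 60H15; Secondary 37A25, 35R60.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the equation
\begin{equation}\label{spde}
\left\{
\begin{aligned}
du(t,x)&=\tfrac12\partial_{xx}u(t,x)\,dt+b(u(t,x))\,dt+\sigma(u(t,x))\,W(dt,dx),\quad t\ge0,\ x\in\R,\\
u(0,x)&=f(x),\quad x\in\R.
\end{aligned}
\right.
\end{equation}
Here $W$ is a space-time white noise on a filtered space $(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$, the function $\sigma$ is Lipschitz with constant $L_\sigma$, and $b$ is locally Lipschitz and grows polynomially. The question is whether the solution forgets its initial value, and how fast.

On bounded domains this is a classical subject; see \cite{M93,BS20} for approaches by coupling. On unbounded domains, invariant measures were constructed in \cite{EH01,AM03}. Recently Ashkarian and Tindel \cite{AT26} proved existence for drifts such as $u-u^3$, bounded $\sigma$ and spatially homogeneous noise. Uniqueness is harder, because the strong Feller property fails on the line \cite[Theorem 3.1]{SZZ26}. For additive noise, uniqueness in infinite volume is known even for singular equations: see \cite{BDW25} for $\Phi^4_2$ above the critical temperature and \cite{DHYZ25} for $\Phi^4_3$ at high temperature. For non-constant $\sigma$, no Gibbs description of the invariant measure is available.

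The closest earlier work is that of Shang, Zhai and Zhang \cite{SZZ26}. Their main mixing result \cite[Theorem 5.5]{SZZ26} gives a unique invariant measure and exponential convergence in $W_2$ under the two conditions
\begin{equation}\label{old}
b(x)-b(y)\le-\alpha(x-y)\quad(x\ge y),\qquad\qquad \alpha>L_\sigma^4/8 .
\end{equation}
If $\sigma$ has a zero, they obtain convergence in $W_1$ without the second condition \cite[Proposition 5.2]{SZZ26}. The first condition excludes every drift with more than one zero, and also $-u^3$. In their argument all the contraction comes from the drift. Here we extract contraction from the noise as well, and both conditions in \eqref{old} can be removed.

Our results are the following.
\begin{itemize}
\item[I.] Exponential contractivity (Theorem \ref{contraction}): if $b(x)-b(y)\le A-\alpha(x-y)$ for $x\ge y$, then the weighted $L^1$ contraction of \cite[Theorem 4.1(i)]{SZZ26} holds with $\alpha$ replaced by
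\begin{equation}\label{gamma}
\gamma:=\alpha-\frac{(12\alpha)^{1/4}A}{\inf|\sigma|}\qquad(\gamma:=\alpha\ \text{ if }A=0),
\end{equation}
provided $\gamma>0$. No Lipschitz constant of $b$ or $\sigma$ enters the estimate.

\item[II.] Exponential mixing (Theorem \ref{main}, the main result): $\gamma>0$ implies existence and uniqueness of the invariant measure and exponential mixing in $W_1$. This applies to dissipative drifts with arbitrary Lipschitz $\sigma$, to $-u^3$ when $\inf|\sigma|>0$, and to $au-u^3$ when $\inf|\sigma|\ge4.1a^{3/4}$.

\item[III.] The range of Wasserstein exponents (Theorem \ref{main} and Proposition \ref{sharp}): mixing holds in $W_p$ if $G^4(p^2-1)<24\theta$, where $G\le L_\sigma$ and $\theta\ge\alpha$ are the slopes of $|\sigma|$ and $-b$ at infinity. The constant $24$ is optimal for every $p>1$. The second condition in \eqref{old} is the case $p=2$, $G=L_\sigma$, $\theta=\alpha$.

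\item[IV.] Weak noise (Theorem \ref{uniform}): for a superlinear drift with any number of wells and a non-degenerate $\sigma$, the largest mean distance between two solutions either stays above $\varepsilon_0/t$ or decays exponentially. The second alternative is an open condition on $\sigma$, and it holds near every nonzero constant.
\end{itemize}
We know of no earlier uniqueness result for \eqref{spde} with a double-well drift and non-constant $\sigma$. Our results leave open the case of a double well with a non-degenerate noise that is both weak and far from additive.

The main new tool is the Lyapunov functional \eqref{V}. It averages a concave function of the difference of two solutions over all smoothing scales, which makes It\^o's formula applicable. We use it along a variant of Mueller's coupling \cite{M93}. The combination of reflection with a concave distance is due, in finite dimensions, to Eberle \cite{E16} and his predecessors. Han \cite{Han26} uses smoothed reflection couplings to prove uniqueness of solutions to the stochastic heat equation. The reduction to ordered initial values comes from \cite{SZZ26}, and the alternative in IV is modelled on Holley's theorem for attractive spin systems \cite{Ho85}. Other sources are named where they are used.

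Section 2 contains the hypotheses and the comparison estimates. Contractivity is proved in Section 3 and mixing in Section 4. Section 5 treats superlinear drifts.

\medskip
\noindent\textbf{Convention on constants.} The letters $C$ and $\kappa$ stand for positive constants, not necessarily the same at each occurrence. Numbered constants stay fixed once they are introduced.

\section{Framework}

Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $P_tf=p_t*f$. Let $\Ct$ be the space of continuous $f$ with $\sup_xe^{-\varepsilon|x|}|f(x)|<\infty$ for all $\varepsilon>0$.

\begin{definition}
A predictable random field $z$ is \emph{tempered} if
\[
\sup_{t\le T}\sup_{x\in\R}e^{-\varepsilon|x|}\,\E|z(t,x)|^p<\infty\qquad\text{for all }T,p,\varepsilon>0 .
\]
A \emph{solution} of \eqref{spde} with $f\in\Ct$ is a continuous tempered field $u=u^f$ such that
\[
u(t,x)=P_tf(x)+\int_0^tP_{t-s}[b(u(s))](x)\,ds+\int_0^t\!\!\int_\R p_{t-s}(x-y)\sigma(u(s,y))\,W(ds,dy).
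\]
\end{definition}
All equations on $\R$ below are understood in this sense. It is equivalent to the weak formulation, and Gaussian test functions are allowed \cite{Sh94}.

For $p\ge1$ and $\lambda>0$ let $L^p_\lambda=L^p(\R,e^{-\lambda|x|}dx)$, and let $W_p$ be the Wasserstein metric of order $p$ over this space. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. With $k(t)=1/(2\sqrt{\pi t})$ we have
\begin{gather}
p_t^2=k(t)\,p_{t/2},\qquad \int_0^\infty e^{-st}k(t)\,dt=\frac1{2\sqrt s},\label{heat1}\\
\int_\R P_tf(x)\,e^{\pm\lambda x}dx=e^{\lambda^2t/2}\int_\R f(x)e^{\pm\lambda x}dx,\qquad
\|P_tf\|_{L^1_\lambda}\le e^{\lambda^2t/2}\|f\|_{L^1_\lambda}.\label{heat2}
\end{gather}

Our hypotheses are as follows.

\medskip
\noindent\textbf{(C1)} $\sigma$ is Lipschitz with constant $L_\sigma$. We put $c_\sigma:=\inf|\sigma|\ge0$.

\medskip
\noindent\textbf{(C2)} For some $L_b,K\ge0$ and $\nu\ge1$, and all $x\ge y$,
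\[
|b(x)-b(y)|\le L_b|x-y|(1+|x|^{\nu-1}+|y|^{\nu-1}),\qquad b(x)-b(y)\le K(x-y).
\]
\noindent\textbf{(C3)} For some $A\ge0$ and $\alpha>0$, and all $x\ge y$,
\[
b(x)-b(y)\le A-\alpha(x-y).
\]
\noindent\textbf{(C4)} For some $A_1\ge0$, $\alpha_1>0$ and $q>1$, and all $x\ge y$,
\[
b(x)-b(y)\le A_1-\alpha_1(x-y)^q .
\]
Condition (C4) implies (C3) and is used only in Section 5. Every polynomial of odd degree at least three with negative leading coefficient satisfies (C2)--(C4). The hypotheses of \cite[Theorem 5.5]{SZZ26} imply (C1)--(C3) with $A=K=0$.

We use the standard theory \cite{Wa86,Sh94} for equations whose coefficients are predictable, uniformly Lipschitz in the unknown, and tempered when the unknown is zero. Picard iteration gives a unique tempered solution of such an equation. A special role is played by the linear equation
\begin{equation}\label{linear}
dz=\big(\tfrac12\partial_{xx}z+\beta z+h\big)dt+\xi z\,W(dt,dx).
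\end{equation}

\begin{lemma}\label{lin}
Let $\xi$ be bounded and predictable, let $\beta,h$ be tempered, and let $\beta\le\bar\beta$ for a constant $\bar\beta$. Let $z$ be a tempered solution of \eqref{linear}.
\begin{itemize}
\item[(i)] If $z(0)\ge0$ and $h\ge0$, then $z\ge0$.
\item[(ii)] We have $|z|\le\bar z$, where $\bar z$ solves \eqref{linear} with $\bar\beta,|h|,|z(0)|$ in place of $\beta,h,z(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $\beta$ be bounded. Then (i) is Shiga's non-negativity theorem \cite[Theorem 2.3]{Sh94}, after truncating $h$ and conditioning on $z(0)$. In particular $\bar z\ge0$. The fields $\bar z\pm z$ solve \eqref{linear} with the non-negative sources $(\bar\beta-\beta)\bar z+|h|\pm h$, so (ii) follows from (i).

In general, let $z_n$ solve \eqref{linear} with $\beta_n=\beta\vee(-n)$, $n\ge|\bar\beta|$. Then $z-z_n$ solves the equation with potential $\beta_n$, source $(\beta-\beta_n)z$ and zero initial value. By the bounded case of (ii) and dominated convergence, $\E|z-z_n|\to0$ pointwise. Both statements pass to the limit.
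\end{proof}

Assume (C1) and (C2). Let $u$ solve \eqref{spde}, and let $v$ solve the same equation with an additional tempered drift $h$. Then $v-u$ solves \eqref{linear}, where $\beta\le K$ and $|\xi|\le L_\sigma$ are difference quotients of $b$ and $\sigma$. This gives the \emph{comparison principle}: $v\ge u$ if $v(0)\ge u(0)$ and $h\ge0$. It also gives
\begin{equation}\label{L1}
\E|u(t)-v(t)|\le e^{Kt}P_t\E|u(0)-v(0)|+\int_0^te^{K(t-s)}P_{t-s}\E|h(s)|\,ds .
\end{equation}

The next lemma simplifies the barrier construction of \cite{AM03,SZZ26}.

\begin{lemma}\label{barrier}
Assume (C1) and (C2), and suppose that $\operatorname{sgn}(r)(b(r)+\vartheta r)\le C_0$ for all $r$, where $\vartheta>0$. Let $\Gamma\ge0$, let $\tilde v$ solve \eqref{spde} with drift $-\Gamma\tilde v$, and put $h=C_1(1+|\tilde v|^\nu)$. Define $v_\pm$ by
\[
dv_\pm=\big(\tfrac12\partial_{xx}v_\pm-\vartheta v_\pm\pm h\big)dt+\sigma(v_\pm)\,W(dt,dx),\qquad v_\pm(0)=f .
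\]
If $C_1$ is large, depending only on $\vartheta,\Gamma,C_0,L_b,\nu,|b(0)|$, then any solution of \eqref{spde} satisfies $v_-\le u\le v_+$.
\end{lemma}

\begin{proof}
For large $C_1$ we have $h\ge|\vartheta-\Gamma||\tilde v|$, so $v_+\ge\tilde v$ by comparison. Also $b(r)+\vartheta r\le C_1(1+|s|^\nu)$ whenever $r\ge s$: for $r>0$ use the assumption, and for $r\le0$ use $|r|\le|s|$. Hence $-\vartheta v_++h\ge b(v_+)$, and comparison gives $v_+\ge u$. The lower bound is symmetric.
\end{proof}

Well-posedness under hypotheses of this type is known \cite{AM03}. We include a construction because we need its stability.

\begin{proposition}\label{stable}
Under (C1)--(C3), equation \eqref{spde} has a unique solution for each $f\in\Ct$. Suppose that $(b_n,\sigma_n)$ satisfy (C1)--(C3) with common constants and converge locally uniformly to $(b,\sigma)$. Then the corresponding solutions satisfy $\E|u^f_n(t,x)-u^f(t,x)|\to0$ for all $t,x$, and $\E\|u_n^f(t)-u^f(t)\|_{L^1_\lambda}\to0$ for all $t$ and $\lambda>0$.
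\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{L1}. Let $[r]_m=(-m)\vee r\wedge m$ and
\[
b^{(m)}(r)=b([r]_m)-\alpha(r-[r]_m).
\]
This function is Lipschitz and satisfies (C2) and (C3) with the same $K,A,\alpha$ and with $L_b+\alpha$ in place of $L_b$. Moreover $|b(r)-b^{(m)}(r)|\le C|r|^{\nu+1}/m$. By Lemma \ref{barrier} with $\vartheta=\alpha$ and $C_0=A+|b(0)|$, the solutions $u^{(m)}$ are tempered uniformly in $m$. Thus \eqref{L1} gives
\[
\E|u^{(m)}(t,x)-u^{(m')}(t,x)|\le C_{T,\varepsilon}\,e^{\varepsilon|x|}/m,\qquad m'\ge m,\ t\le T .
\]
By interpolation, $u^{(m)}(t,x)$ converges in every $L^p(\Omega)$. The limit is tempered and satisfies the integral equation. By Kolmogorov's criterion it has a version in $C([0,\infty),\Ct)$.

All these bounds are uniform along the sequence $(b_n,\sigma_n)$. It therefore suffices to prove stability for fixed $m$. The coefficients then have a common Lipschitz constant, and the usual Gronwall estimate in $L^2(\Omega)$ applies. Convergence in $L^1_\lambda$ follows by dominated convergence.
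\end{proof}

By uniqueness, the solutions form a translation covariant Markov process whose law does not depend on the choice of the white noise. By \eqref{L1} and \eqref{heat2},
\begin{equation}\label{feller}
\E\|u^f(t)-u^g(t)\|_{L^1_\lambda}\le e^{(K+\lambda^2/2)t}\|f-g\|_{L^1_\lambda}.
\end{equation}
So $f\mapsto u^f(t)$ has a unique continuous extension to $L^1_\lambda$, which we take as the definition of $u^f$ there. The laws $\cP_t(f)$ of $u^f(t)$ form a Feller transition function on $L^1_\lambda$.

\section{Exponential contractivity}

This section uses (C1), (C2) and the condition (C3),
\[
b(x)-b(y)\le A-\alpha(x-y),\qquad x\ge y .
\]
The number $\gamma$ is given by \eqref{gamma}. When $A>0$, the assumption $\gamma>0$ includes $c_\sigma>0$.

\begin{theorem}\label{contraction}
Assume (C1)--(C3) and $\gamma>0$. If $0<\lambda\le2\sqrt\alpha$, then for all $f,g\in L^1_\lambda$ and $t\ge0$,
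\begin{equation}\label{contr}
\E\|u^f(t)-u^g(t)\|_{L^1_\lambda}\le2e^{-(\gamma-\lambda^2/2)t}\|f-g\|_{L^1_\lambda}.
\end{equation}
\end{theorem}

For ordered solutions, the left-hand side of \eqref{contr} depends only on the two marginal laws. We may therefore compute it under any coupling that preserves order. The drift can increase the difference only where the solutions disagree, and we choose a coupling under which this set is small compared with the mass of the difference.

\begin{proof}
If $A=0$, then \eqref{feller} holds with $-\alpha$ in place of $K$, which proves the claim. Let $A>0$ and $c=c_\sigma$. There are four steps.

\medskip
\textbf{Step 1.} We reduce to ordered data and exponential weights.

By Proposition \ref{stable} we may replace $b$ by $b^{(m)}$ and $\sigma$ by $\sigma([\,\cdot\,]_m)$. So assume that $b$ is Lipschitz and that $\sigma$ is bounded, with $|\sigma|\ge c$. By \eqref{feller} and density, we may assume that $f,g$ are continuous, compactly supported and zero at the origin. Since $|u^f-u^g|\le u^{f\vee g}-u^{f\wedge g}$, we may also assume $f\ge g$.

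For such data and every real $\lambda$ with $\lambda^2\le4\alpha$, we shall prove
\begin{equation}\label{goal}
M(t)\le2e^{-(\gamma-\lambda^2/2)t}M(0),\qquad M(t):=\int_\R m(t,x)e^{\lambda x}dx,\quad m:=\E u^f-\E u^g .
\end{equation}
To deduce \eqref{contr}, let $f_0$ equal $f$ on $[0,\infty)$ and $g$ on $(-\infty,0]$. Apply \eqref{goal} to the pair $(f_0,g)$ with weight $e^{-|\lambda|x}$ and to $(f,f_0)$ with weight $e^{|\lambda|x}$, and add the results. Both weights dominate $e^{-|\lambda x|}$, and each equals it on the support of the corresponding initial difference.

From now on write $\langle z\rangle=\E\int_\R z(x)e^{\lambda x}dx$. By \eqref{L1}, $M$ is locally bounded.

\medskip
\textbf{Step 2.} We construct the coupling.

Fix $\eta>0$ and put $\phi(r)=\pi\min(|r|/\eta,1)$. Let $W'$ be an independent white noise, let $u=u^f$, and define $v$ by $v(0)=g$ and
\[
dv=\big(\tfrac12\partial_{xx}v+b(v)\big)dt+\sigma(v)\big[\cos\phi(u-v)\,W(dt,dx)+\sin\phi(u-v)\,W'(dt,dx)\big].
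\]
The coefficients are Lipschitz in $v$, because $\sigma$ is bounded. By L\'evy's characterization the bracket is a white noise, so $v$ has the law of $u^g$. Hence $w=u-v$ satisfies $\E w=m$ for every $\eta$.

Combining the two noises into one white noise $\widehat W$, we have
\begin{equation}\label{w}
dw=\big(\tfrac12\partial_{xx}w-\alpha w+D\big)dt+a\,\widehat W(dt,dx),
\end{equation}
where
\[
D=b(u)-b(v)+\alpha w,\qquad a^2=\big(\sigma(u)-\sigma(v)\cos\phi(w)\big)^2+\sigma(v)^2\sin^2\phi(w).
\]
Since $|D|+|a|\le C_\eta|w|$, Lemma \ref{lin}(i) gives $w\ge0$. Where $w\ge\eta$ we have $a^2=(\sigma(u)+\sigma(v))^2$, and $\sigma$ has constant sign. Together with (C2) and (C3), this yields
\begin{equation}\label{aD}
a^2\ge4c^2\one_{\{w\ge\eta\}},\qquad D\le A\one_{\{w\ge\eta\}}+(K+\alpha)(w\wedge\eta).
\end{equation}
Put
\[
Q(t)=\langle\one_{\{w(t)\ge\eta\}}\rangle\le M(t)/\eta,\qquad
\varepsilon_\eta(t)=(K+\alpha)\int_\R\big(m(t,x)\wedge\eta\big)e^{\lambda x}dx .
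\]
Then $\langle D_+\rangle\le AQ+\varepsilon_\eta$. Taking expectations in the mild form of \eqref{w} and using \eqref{heat2}, we obtain
\begin{equation}\label{dM}
M'\le\big(\tfrac{\lambda^2}2-\alpha\big)M+AQ+\varepsilon_\eta .
\end{equation}
Here and below, differential inequalities are meant in integrated form between any two times.

\medskip
\textbf{Step 3.} We construct a functional whose dissipation controls $Q$.

Define $R>0$ by $R^2=2c^2/\sqrt{3\alpha}$, so that $\gamma=\alpha-2A/R$. Let $F\in C^2([0,\infty))$ be given by $F(0)=0$ and $F'(y)=\frac R2(1-y/R)_+^2$. Then
\[
0\le F'\le\tfrac R2,\qquad 0\le F(y)\le\tfrac R2y,\qquad F''(y)=-(1-y/R)_+ .
\]
For $r>0$ put
\[
Y_r(t)=e^{-\alpha r}P_rw(t),\qquad n(t,r)=e^{-\lambda^2r/2}\langle F(Y_r(t))\rangle,\qquad N(t)=\int_0^\infty n(t,r)\,dr .
\]
By \eqref{heat2},
\begin{equation}\label{Nbound}
0\le n(t,r)\le\tfrac R2e^{-\alpha r}M(t),\qquad 0\le N\le\frac R{2\alpha}M .
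\end{equation}

Test \eqref{w} against $e^{-\alpha r}p_r(x-\cdot)$. For fixed $r$ and $x$, the process $Y_r(t,x)$ is a real semimartingale. Its drift is $\partial_rY_r+e^{-\alpha r}P_rD$. By \eqref{heat1}, its quadratic variation has density $e^{-2\alpha r}k(r)P_{r/2}(a^2)$. It\^o's formula gives
\begin{equation}\label{ito}
\partial_t\langle F(Y_r)\rangle=\partial_r\langle F(Y_r)\rangle+e^{-\alpha r}\langle F'(Y_r)P_rD\rangle+\tfrac12e^{-2\alpha r}k(r)\langle F''(Y_r)P_{r/2}(a^2)\rangle .
\end{equation}
The martingale has mean zero because $a$ and $F'$ are bounded. The integration in $x$ and the differentiation in $r$ are justified by $|D|+a^2\le C_\eta w$ and $|\partial_rp_r|\le Cr^{-1}p_{2r}$.

The second term on the right of \eqref{ito} is at most $\frac R2e^{(\lambda^2/2-\alpha)r}(AQ+\varepsilon_\eta)$. For the third, let $J=P_{r/2}\one_{\{w\ge\eta\}}$. Since $0\le J\le1$, \eqref{aD} gives
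\[
F''(Y_r)P_{r/2}(a^2)\le-4c^2(1-Y_r/R)_+\,J\le-4c^2\,(J-Y_r/R).
\]
Moreover $\langle J\rangle=e^{\lambda^2r/4}Q$ and $\langle Y_r\rangle=e^{(\lambda^2/2-\alpha)r}M$. Multiply \eqref{ito} by $e^{-\lambda^2r/2}$ and use $\lambda^2/4\le\alpha$. The result is
\[
\partial_tn\le\partial_rn+\tfrac{\lambda^2}2n+\tfrac R2e^{-\alpha r}(AQ+\varepsilon_\eta)-2c^2e^{-3\alpha r}k(r)\,(Q-M/R).
\]
Integrate over $r\in[r_0,r_1]$. The term $\partial_rn$ contributes at most $n(t,r_1)$, which tends to zero as $r_1\to\infty$ by \eqref{Nbound}. By \eqref{heat1}, $2c^2\int_0^\infty e^{-3\alpha r}k(r)dr=R^2/2$. Letting $r_0\to0$ and $r_1\to\infty$, we obtain
\begin{equation}\label{dN}
N'\le\frac{\lambda^2}2N+\frac R{2\alpha}(AQ+\varepsilon_\eta)-\frac{R^2}2Q+\frac R2M .
\end{equation}

\medskip
\textbf{Step 4.} We combine the two inequalities.

Since $\gamma>0$, we have $A/(\alpha R)<1/2$. By \eqref{Nbound}, the continuous function
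\begin{equation}\label{V}
V=\Big(1-\frac A{\alpha R}\Big)M+\frac{2A}{R^2}N
\end{equation}
satisfies $M/2\le V\le M$. In the corresponding combination of \eqref{dM} and \eqref{dN}, the terms in $Q$ cancel:
\[
V'\le\frac{\lambda^2}2V-\Big(\alpha-\frac{2A}R\Big)M+\varepsilon_\eta\le\Big(\frac{\lambda^2}2-\gamma\Big)V+\varepsilon_\eta .
\]
Therefore $M(t)\le2e^{-(\gamma-\lambda^2/2)t}M(0)+2e^{\lambda^2t/2}\int_0^t\varepsilon_\eta(s)\,ds$. The functions $m$ and $M$ do not depend on $\eta$, and the last integral tends to zero as $\eta\to0$ by dominated convergence. This proves \eqref{goal}.
\end{proof}

\section{Exponential mixing}

We keep the hypotheses (C1)--(C3). We state a moment bound, derive a general mixing criterion from it, and then apply Theorem \ref{contraction}. Put
\[
G=\limsup_{|r|\to\infty}\frac{|\sigma(r)|}{|r|}\in[0,L_\sigma],\qquad
\theta=\liminf_{|r|\to\infty}\frac{-b(r)}r\in[\alpha,\infty].
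\]
Call $p\in[1,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
G^4(p^2-1)<24\,\theta .
\end{equation}
Every $p$ close to $1$ is admissible. All $p$ are admissible if $\sigma$ is bounded or if (C4) holds.

\begin{proposition}\label{moments}
Assume (C1)--(C3). If $f$ is bounded and continuous and $p$ is admissible, then $\sup_{t\ge0}\sup_{x\in\R}\E|u^f(t,x)|^p<\infty$.
\end{proposition}

The proof closes this section.

\begin{proposition}\label{abstract}
Assume (C1)--(C3), and let $\lambda_0\in(0,\infty]$. Suppose that for each $\lambda\in(0,\lambda_0)$ there are $C,\kappa>0$ with
\begin{equation}\label{hyp}
\E\|u^f(t)-u^g(t)\|_{L^1_\lambda}\le Ce^{-\kappa t}\big(1+\|f-g\|_{L^1_\lambda}\big),\qquad t\ge1,\ f,g\in L^1_\lambda .
\end{equation}
\begin{itemize}
\item[(i)] For $\lambda<\lambda_0$ there is a unique invariant probability measure $\mu$ on $L^1_\lambda$. It has a finite first moment and does not depend on $\lambda$.
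\item[(ii)] For every admissible $p$, every $\lambda>0$ and every bounded continuous $f$, there are $C,\kappa>0$ such that $W_p(\cP_t(f),\mu)\le Ce^{-\kappa t}$ on $L^p_\lambda$. The rate $\kappa$ does not depend on $f$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $s\in[0,1]$ and $t\ge1$, the Markov property and \eqref{hyp} give
\[
W_1(\cP_{t+s}(0),\cP_t(0))\le Ce^{-\kappa t}\big(1+\E\|u^0(s)\|_{L^1_\lambda}\big)\le Ce^{-\kappa t}.
\]
So $\cP_t(0)$ converges in $W_1$ to a measure $\mu$ with finite first moment. It is invariant by the Feller property. By \eqref{hyp}, $\cP_t(f)\to\mu$ weakly for every $f$, and hence every invariant probability measure equals $\mu$. The inclusions between the spaces $L^1_\lambda$ are continuous, so $\mu$ does not depend on $\lambda$.

(ii) The norms decrease in $\lambda$, so we may take $\lambda<\lambda_0$. Choose an admissible $p'>p$. By Proposition \ref{moments} and lower semicontinuity, $\int\|g\|_{L^{p'}_\lambda}^{p'}\mu(dg)<\infty$. Regard $u^f(t,x)-u^g(t,x)$ as a function of $(\omega,g,x)$ under the measure $\PP\otimes\mu\otimes e^{-\lambda|x|}dx$. Its $L^1$ norm decays exponentially by \eqref{hyp}. Its $L^{p'}$ norm is bounded in $t$, by Proposition \ref{moments} and the invariance of $\mu$. By H\"older's inequality its $L^p$ norm decays exponentially, and this norm dominates $W_p(\cP_t(f),\mu)$.
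\end{proof}

\begin{theorem}\label{main}
Assume (C1)--(C3), and suppose that $A=0$ or $A<12^{-1/4}\alpha^{3/4}c_\sigma$. Equivalently, $\gamma>0$.
\begin{itemize}
\item[(i)] For $0<\lambda<\sqrt{2\gamma}$, equation \eqref{spde} has a unique invariant probability measure $\mu$ on $L^1_\lambda$, the same for all such $\lambda$. For every $f\in L^1_\lambda$ and $t\ge0$,
\[
W_1(\cP_t(f),\mu)\le2e^{-(\gamma-\lambda^2/2)t}\int\|f-g\|_{L^1_\lambda}\,\mu(dg)<\infty .
\]
\item[(ii)] Let $p$ satisfy \eqref{adm}. For every $\lambda>0$ and every bounded continuous $f$, the law $\cP_t(f)$ converges to $\mu$ exponentially fast in $W_p$ on $L^p_\lambda$. If $\lambda<p\sqrt{2\gamma}$, then $\mu$ is the only invariant probability measure on $L^p_\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{contraction} gives \eqref{hyp} with $\lambda_0=\sqrt{2\gamma}$, so Proposition \ref{abstract} applies. The estimate in (i) is \eqref{contr} integrated against $\mu(dg)$. The last assertion holds because $L^p_\lambda\subset L^1_{\lambda'}$ whenever $\lambda'>\lambda/p$.
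\end{proof}

\begin{corollary}
Assume (C1) and (C2). The conclusions of Theorem \ref{main} hold, for a suitable $\gamma>0$, in each of the following cases.
\begin{itemize}
\item[(i)] $b(x)-b(y)\le-\alpha(x-y)$ for $x\ge y$, with any $\alpha>0$ and any $L_\sigma$.
\item[(ii)] $b$ is non-increasing and satisfies (C3), and $c_\sigma>0$. An example is $b(r)=-r^3$.
\item[(iii)] $b(r)=ar-r^3+b_0$ with $a>0$ and $b_0\in\R$, and $c_\sigma\ge4.1\,a^{3/4}$.
\end{itemize}
\end{corollary}

\begin{proof}
Case (i) is $A=0$. In case (ii), (C3) also holds with $(sA,s\alpha)$ for every $s\in(0,1]$. The corresponding rate $s\alpha-s^{5/4}(12\alpha)^{1/4}A/c_\sigma$ is positive for small $s$. In case (iii), $x^3-y^3\ge(x-y)^3/4$ for $x\ge y$. So (C3) holds with $\alpha=a$ and
\[
A=\max_{w\ge0}\big(2aw-w^3/4\big)=\frac{8\sqrt2}{3\sqrt3}\,a^{3/2}.
\]
Finally, $12^{1/4}\cdot8\sqrt2/(3\sqrt3)<4.1$.
\end{proof}

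\begin{remark}
Under \eqref{old} the exponent $p=2$ is admissible and $\gamma=\alpha$. Thus Theorem \ref{main} and Proposition \ref{moments} contain \cite[Theorem 5.5]{SZZ26}. They also enlarge its range of uniqueness in $L^2_\lambda$ from $\lambda^2<\min(4\alpha,8\alpha-L_\sigma^4)$ to $\lambda^2<8\alpha$. When $A>0$, some lower bound on the noise is needed: if $b(r)=r-r^3$ and $\sigma(\pm1)=0$, then both constants $\pm1$ are stationary.
\end{remark}

Condition \eqref{adm} comes from the linear equation
\[
dZ_s=\tfrac12\partial_{xx}Z_s\,dt+sZ_s\,W(dt,dx),\qquad Z_s(0)\equiv1,
\]
with parameter $s>0$. Building on \cite{DT21}, Ghosal and Lin \cite[Theorem 1.1]{GL23} proved that $t^{-1}\log\E[Z_1(t,0)^p]\to(p^3-p)/24$ for every real $p>0$. By scaling, $Z_s(t,x)$ has the law of $Z_1(s^4t,0)$. Hence
\begin{equation}\label{lyap}
\lim_{t\to\infty}\frac1t\log\|Z_s(t,0)\|_p=\frac{s^4(p^2-1)}{24}.
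\end{equation}

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(i)] Let $b(r)=1-\alpha r$ and $\sigma(r)=Gr$, so that $\theta=\alpha$. If $G^4(p^2-1)>24\alpha$, then $W_p(\cP_t(f),\mu)=\infty$ on $L^p_\lambda$ for all $t$, all $\lambda>0$ and all bounded continuous $f$.
\item[(ii)] Let $b(r)=-\alpha r$ and $\sigma\equiv1$, so that $\gamma=\alpha$. If $\lambda>p\sqrt{2\alpha}$, there are infinitely many invariant probability measures on $L^p_\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Since $\E u^0(t,x)=(1-e^{-\alpha t})/\alpha$, the mean of $\mu$ is the constant $1/\alpha$. The map $g\mapsto u^g(t)$ is affine and continuous. Using comparison, we get
\[
\int u^g(t)\,\mu(dg)=u^{1/\alpha}(t)\ge\alpha^{-1}e^{-\alpha t}Z_G(t).
\]
By invariance and Jensen's inequality,
\[
\int\|g\|^p_{L^p_\lambda}\,\mu(dg)\ge\frac2\lambda\,\alpha^{-p}e^{-p\alpha t}\,\|Z_G(t,0)\|_p^p .
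\]
The right-hand side tends to infinity by \eqref{lyap}. So $\mu$ has an infinite $p$-th moment, while $\cP_t(f)$ has a finite one.

(ii) The function $g(x)=e^{\sqrt{2\alpha}\,x}$ lies in $L^p_\lambda$ and satisfies $e^{-\alpha t}P_tg=g$. Thus $u^{f+sg}=u^f+sg$, and the translate of $\mu$ by $sg$ is invariant for every $s\in\R$.
\end{proof}

It remains to prove Proposition \ref{moments}. We need a moment comparison that allows predictable coefficients. The device of completing the variance with an independent noise is familiar from Hajek's comparison of diffusions \cite{Ha85}.

\begin{lemma}\label{convex}
Let $z$ be a tempered solution of \eqref{linear} with $\beta=h=0$ and $|\xi|\le s$, where $s>0$. Then for $p\ge1$,
\[
\sup_x\|z(t,x)\|_p\le\|Z_s(t,0)\|_p\,\sup_x\|z(0,x)\|_p .
\]
\end{lemma}

\begin{proof}
On a product space, take a white noise $W'$ independent of $\mathcal F$. Let $\tilde z$ solve
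\[
d\tilde z=\tfrac12\partial_{xx}\tilde z\,dt+\tilde z\,\big[\xi\,W(dt,dx)+\sqrt{s^2-\xi^2}\,W'(dt,dx)\big],\qquad\tilde z(0)=z(0).
\]
Integrating out $W'$ in the mild equation shows that $\E[\tilde z\mid\mathcal F]$ solves the equation of $z$. So it equals $z$, and $\|z(t,x)\|_p\le\|\tilde z(t,x)\|_p$.

The bracket is $s$ times a white noise independent of $z(0)$. Hence $\tilde z(t,x)=\int\mathcal Z(t,x;y)z(0,y)\,dy$, where $\mathcal Z\ge0$ is the fundamental solution of the linear equation \cite{AKQ14}. It is independent of $z(0)$, and $\int\mathcal Z(t,x;y)\,dy$ has the law of $Z_s(t,0)$. Minkowski's inequality, applied conditionally on $\mathcal Z$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
Choose $s>G$ and $0<\vartheta<\theta$ with $s^4(p^2-1)<24\vartheta$. Lemma \ref{barrier} applies with this $\vartheta$. For the field $\tilde v$ of that lemma, the number $\mathcal N_T=\sup_{t\le T}\sup_x\|\tilde v(t,x)\|_{2p\nu}$ is finite. The Burkholder--Davis--Gundy inequality and \eqref{heat1} give
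\[
\mathcal N_T\le\|f\|_\infty+C\,\Gamma^{-1/4}(1+\mathcal N_T),
\]
with $C$ independent of $T$ and $\Gamma$. For large $\Gamma$ we conclude that $\sup_{t,x}\|h(t,x)\|_{2p}<\infty$. It is enough to bound $v_+$, as $v_-$ is treated in the same way.

Since $s>G$, we can write $\sigma(v_+)=\xi v_++\zeta$ with $\xi,\zeta$ predictable, $|\xi|\le s$ and $\zeta$ bounded. Regard $\xi,\zeta,h$ as given. By linearity $v_+=\sum_{j\ge0}z_j$, where
\[
dz_j=\big(\tfrac12\partial_{xx}z_j-\vartheta z_j+h\one_{(j,j+1]}(t)\big)dt+\big(\xi z_j+\zeta\one_{(j,j+1]}(t)\big)W(dt,dx),
\]
with $z_0(0)=f$ and $z_j(0)=0$ for $j\ge1$. The field $z_j$ vanishes before time $j$. On $[j,j+1]$, the Burkholder--Davis--Gundy and Gronwall inequalities give $\sup_x\|z_j(t,x)\|_{2p}\le C$ uniformly in $j$. After time $j+1$, Lemma \ref{convex} applies to $e^{\vartheta t}z_j(j+1+t)$. With \eqref{lyap} it gives
\[
\sup_x\|z_j(j+1+t,x)\|_p\le Ce^{-\vartheta t}\|Z_s(t,0)\|_p\le Ce^{-\kappa t}.
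\]
Summing over $j$ proves the proposition.
\end{proof}

\section{Uniform mixing and weak noise}

In this section $b$ satisfies (C2) and the superlinear condition (C4),
\[
b(x)-b(y)\le A_1-\alpha_1(x-y)^q,\qquad x\ge y .
\]
We no longer assume $\gamma>0$. For $L\ge1$ let
\[
\Sigma_L=\{\sigma:\ L_\sigma\le L,\ |\sigma(0)|\le L,\ c_\sigma\ge1/L\},
\]
with the topology of locally uniform convergence. Define
\[
d_\sigma(t)=\sup_{f,g\in\Ct}\ \sup_{x\in\R}\ \E|u^f(t,x)-u^g(t,x)| .
\]
Let $\mathcal E_L$ be the set of $\sigma\in\Sigma_L$ for which there are $C,\kappa>0$ with $d_\sigma(t)\le Ce^{-\kappa t}$ for all $t\ge1$.

\begin{theorem}\label{uniform}
Assume (C2) and (C4), and let $L\ge1$.
\begin{itemize}
\item[(i)] There is $\varepsilon_0=\varepsilon_0(K,L)>0$ with the following property. If $\sigma\in\Sigma_L$ and $t\,d_\sigma(t)<\varepsilon_0$ for one $t\ge1$, then $\sigma\in\mathcal E_L$.
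\item[(ii)] $\mathcal E_L$ is open in $\Sigma_L$.
\item[(iii)] $\mathcal E_L$ contains every constant in $\Sigma_L$, and every $\sigma\in\Sigma_L$ for which $\gamma>0$.
\item[(iv)] If $\sigma\in\mathcal E_L$, then for every $\lambda>0$ there is a unique invariant probability measure $\mu$ on $L^1_\lambda$, and
\[
\sup_{f\in L^1_\lambda}W_1(\cP_t(f),\mu)\le\frac2\lambda\,d_\sigma(t)\le Ce^{-\kappa t},\qquad t\ge1 .
\]
For bounded continuous $f$, the convergence is exponential in $W_p$ on $L^p_\lambda$ for all $p<\infty$.
\end{itemize}
\end{theorem}

For example, take $b(r)=r-r^3$, any $s\in(0,1]$ and $L=2/s$. There is $\varepsilon>0$ such that (iv) holds for every $\sigma\in\Sigma_L$ with $|\sigma(r)-s|\le\varepsilon$ for $|r|\le1/\varepsilon$.

We prepare the proof with two lemmas and a proposition. Put
\[
\Phi_t(f)=\E u^f(t,0),\qquad d_\sigma(t;M)=\Phi_t(M)-\Phi_t(-M),
\]
where $\pm M$ denote constant initial values. By \eqref{L1}, the supremum defining $d_\sigma$ can be restricted to bounded data. Comparison and translation covariance then give
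\[
d_\sigma(t)=\lim_{M\uparrow\infty}d_\sigma(t;M)=\osc\Phi_t,\qquad\text{where }\osc\Phi_t=\sup\Phi_t-\inf\Phi_t .
\]
Since $\Phi_{t+s}(f)=\E\Phi_t(u^f(s))$, the function $d_\sigma$ is non-increasing.

\begin{lemma}\label{down}
Uniformly in $\sigma\in\Sigma_L$, $t\ge0$ and $M\ge1$, we have $d_\sigma(1)\le C$ and
\begin{equation}\label{reduce}
d_\sigma(t+2)\le d_\sigma(t;M)+Ce^{Kt}M^{1-q}.
\end{equation}
If $\sigma$ is constant, then \eqref{reduce} holds with any $p>1$ in place of $q$, and $C=C_p$.
\end{lemma}

\begin{proof}
For $M'>0$ let $w=u^{M'}-u^{-M'}\ge0$. Its mean $m(t)$ does not depend on $x$, and
\[
m'\le A_1-\alpha_1\E[w(t,0)^q]\le A_1-\alpha_1m^q .
\]
As $q>1$, this gives $m(1)\le C$, and then $\int_1^2\E[w(s,0)^q]\,ds\le C$, uniformly in $M'$. In particular $d_\sigma(1)\le C$. Since $|u^{\pm M'}|\le|u^0|+w$, we also get
\begin{equation}\label{qmom}
\sup_{M'}\int_1^2\E|u^{\pm M'}(s,0)|^q\,ds\le C .
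\end{equation}
By comparison and \eqref{L1}, $\Phi_t(f)\le\Phi_t(f\vee M)\le\Phi_t(M)+e^{Kt}P_t(f-M)_+(0)$. There is a symmetric lower bound. The Markov property now gives
\[
d_\sigma(t+s;M')\le d_\sigma(t;M)+e^{Kt}M^{1-q}\sum_\pm\E|u^{\pm M'}(s,0)|^q .
\]
Integrate over $s\in[1,2]$ and let $M'\uparrow\infty$. As $d_\sigma$ is non-increasing, \eqref{reduce} follows.

If $\sigma$ is constant, the equation for $w$ has no noise term. Let $\bar m'=A_1-\alpha_1\bar m^q$ with $\bar m(0)=2M'$. By (C4), $\bar m-w$ solves \eqref{linear} with $\xi=0$, $\beta\le0$ and $h\ge0$. So $w\le\bar m$, and $\bar m\le C$ on $[1,2]$ uniformly in $M'$. Hence \eqref{qmom} holds with every exponent.
\end{proof}

Although the strong Feller property fails, it survives in integrable directions. The proof is a coupling by change of measure, as in \cite{W11}.

\begin{lemma}\label{sf}
Let $\sigma\in\Sigma_L$, and let $\Psi:\Ct\to\R$ be bounded and Lipschitz for the norm of $L^1_1$. If $f,g\in\Ct$ and $f-g$ has compact support, then
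\[
|\E\Psi(u^f(1))-\E\Psi(u^g(1))|\le C_2\,(\osc\Psi)\,\|f-g\|_{L^1(\R)},\qquad C_2=C_2(K,L).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{stable} we may assume that $b$ is Lipschitz. Let $u=u^f$ and $\varepsilon>0$. On $[0,1]$, let $v$ solve \eqref{spde} with initial value $g$ and the additional drift
\[
y(t)=\frac{u(t)-v(t)}{1+\varepsilon-t}.
\]
By the product rule, $y$ solves \eqref{linear} with $\beta\le K$, $|\xi|\le L$, $h=0$ and $|y(0)|\le|f-g|$. Let $\bar y\ge|y|$ be as in Lemma \ref{lin}(ii). By Young's inequality and the It\^o isometry, the function $I(t)=e^{-2Kt}\E\|\bar y(t)\|^2_{L^2(\R)}$ satisfies
\[
I(t)\le k(t)\|f-g\|^2_{L^1(\R)}+L^2\int_0^tk(t-s)I(s)\,ds .
\]
It is locally bounded because $y(0)\in L^2(\R)$. Multiply by $e^{-L^4t}$, integrate over $[0,1]$ and use \eqref{heat1}. For $H=y/\sigma(v)$ we find
\begin{equation}\label{energy}
\E\int_0^1\|H(t)\|^2_{L^2(\R)}\,dt\le C_{K,L}\|f-g\|^2_{L^1(\R)} .
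\end{equation}

Let $\tau_n$ be the first time at which $\int_0^t\|H(s)\|^2_{L^2(\R)}ds$ reaches $n$, capped at $1$. By Girsanov's theorem, $W(dt,dx)+H\one_{\{t\le\tau_n\}}dt\,dx$ is a white noise under an equivalent measure $\mathbb Q_n$. The relative entropy of $\PP$ with respect to $\mathbb Q_n$ is at most half the left-hand side of \eqref{energy}. Let $v_n$ be the solution of \eqref{spde} started from $g$ and driven by this noise. It has the law of $u^g$ under $\mathbb Q_n$, and it equals $v$ up to time $\tau_n$. Apply Pinsker's inequality to $\Psi(v_n(1))$ and let $n\to\infty$. Since $\PP(\tau_n<1)\to0$,
\[
|\E\Psi(v(1))-\E\Psi(u^g(1))|\le C_2\,(\osc\Psi)\,\|f-g\|_{L^1(\R)} .
\]
Finally, $u(1)-v(1)=\varepsilon y(1)$ and $\E\|y(1)\|_{L^1(\R)}\le e^K\|f-g\|_{L^1(\R)}$. Let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{additive}
Assume (C2) and (C3), and let $\sigma$ be a nonzero constant. Then there are $C,\kappa>0$ such that $d_\sigma(t;M)\le CMe^{-\kappa t}$ for all $t,M\ge1$.
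\end{proposition}

This proposition concerns the reversible equation, which is considered well understood in one dimension (see the introduction of \cite{BDW25}). We make no claim of novelty for it. Lacking a reference for this precise form, we prove it at the end of the section.

\begin{proof}[Proof of Theorem \ref{uniform}]
(i) Let $T=t+1$ and $\ell=T\sqrt{2K+4}$. Take a continuous function $\chi$ with $\one_{[-\ell,\ell]}\le\chi\le\one_{[-\ell-1,\ell+1]}$. By Lemma \ref{down} and \eqref{L1}, $\Phi_t$ is bounded and Lipschitz for the norm of $L^1_1$. Given $f,g\in\Ct$, put $f_0=g+\chi(f-g)$. Estimate $\Phi_T(f_0)-\Phi_T(g)$ by Lemma \ref{sf} with $\Psi=\Phi_t$, and $\Phi_T(f)-\Phi_T(f_0)$ by \eqref{L1}. This gives
\[
|\Phi_T(f)-\Phi_T(g)|\le\int_\R J(x)|f(x)-g(x)|\,dx,\qquad J=C_2\,d_\sigma(t)\chi+e^{KT}(1-\chi)p_T .
\]
For some $C_3=C_3(K,L)$,
\[
\int_\R J\,dx\le C_2(2\ell+2)\,d_\sigma(t)+2e^{KT-\ell^2/2T}\le C_3\,t\,d_\sigma(t)+\tfrac14 .
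\]
Put $\varepsilon_0=1/(4C_3)$. If $t\,d_\sigma(t)<\varepsilon_0$, substitute $u^f(s),u^g(s)$ for $f,g$ and take expectations. We get $d_\sigma(s+T)\le\frac12d_\sigma(s)$ for all $s\ge1$. Since $d_\sigma(1)<\infty$, it follows that $\sigma\in\mathcal E_L$.

(ii) Let $\sigma\in\mathcal E_L$ and $\sigma_n\to\sigma$ in $\Sigma_L$. Choose $t\ge1$, and then $M$, so that the right-hand side of \eqref{reduce} is smaller than $\varepsilon_0/(t+2)$. By Proposition \ref{stable}, $d_{\sigma_n}(t;M)\to d_\sigma(t;M)$. Hence $(t+2)\,d_{\sigma_n}(t+2)<\varepsilon_0$ for large $n$, and (i) applies.

(iii) For constant $\sigma$, combine Proposition \ref{additive} with Lemma \ref{down}, taking $M=e^{\kappa t/2}$ and $p$ large. If $\gamma>0$, apply \eqref{contr} from time $1$ to the solutions $u^{\pm M}$. Their mean difference is constant in space, so
\[
d_\sigma(t+1;M)\le2e^{-(\gamma-\lambda^2/2)t}d_\sigma(1).
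\]
Let $M\to\infty$ and $\lambda\to0$.

(iv) By density, $\E\|u^f(t)-u^g(t)\|_{L^1_\lambda}\le\frac2\lambda d_\sigma(t)$ for all $f,g\in L^1_\lambda$. Proposition \ref{abstract} applies with $\lambda_0=\infty$, and every $p$ is admissible. The $W_1$ bound follows by integrating against $\mu(dg)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{additive}]
We follow the Holley--Stroock strategy described in \cite{BDW25}: a logarithmic Sobolev inequality uniform in the volume is combined with a bound on the speed of propagation. As in \cite{BD24}, the inequality comes from covariance bounds for tilted measures.

Rescaling $u$, we take $\sigma=1$. By Proposition \ref{stable} we may replace $b$ by a mollification of $b^{(m)}$, which preserves $K,A,\alpha$. So let $b$ be smooth and Lipschitz. The constants below depend only on $|b(0)|$ and on the constants in (C2) and (C3).

Let $\ell\ge3$ and $n$ be integers, $\delta=1/n$ and $N=2\ell n$. Equip $\R^{N-1}$ with the inner product $x\cdot y=\delta\sum_ix_iy_i$ and its norm $|\cdot|$. Put $x_0=x_N=0$, $U'=-2b$ and
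\[
H(x)=\sum_{i=0}^{N-1}\frac{(x_{i+1}-x_i)^2}{2\delta}+\delta\sum_{i=1}^{N-1}U(x_i).
\]
In this Euclidean structure, the finite difference scheme for \eqref{spde} on $[-\ell,\ell]$ with zero boundary values is $dX=-\frac12\nabla H(X)\,dt+dB$. It is reversible for $\pi\propto e^{-H}dx$, and $\nabla^2H\ge-2K$.

\medskip
\textbf{Step 1.} For $s\ge0$ and $h\in\R^{N-1}$ let $\pi_{s,h}\propto e^{h\cdot x-s|x|^2/2}\,\pi$. We show that its covariance operator is at most a constant $C_4$, uniformly in $s,h,\ell$ and large $n$.

Take independent samples $x,x'$ of $\pi_{s,h}$, and put $y=(x-x')/\sqrt2$ and $z=(x+x')/\sqrt2$. Then $\Cov(x_i,x_j)=\E[y_iy_j]$. Given $z$, the law of $y$ has the same form as $\pi$, with the even potentials
\[
U_i(r)=U\Big(\frac{z_i+r}{\sqrt2}\Big)+U\Big(\frac{z_i-r}{\sqrt2}\Big)+\frac{sr^2}2 .
\]
Let $\bar U(r)=\alpha r^2-\sqrt2A|r|$. By (C3), $U_i-\bar U$ is non-decreasing on $[0,\infty)$.

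We use the Griffiths--Ginibre inequalities \cite{G70}, \cite[Chapter VIII]{Si74}. For a ferromagnetic pair interaction with even single-site measures, they state that $y_iy_j$ has non-negative mean and is non-negatively correlated with every non-decreasing function of one $|y_k|$. Adding such a function to a potential therefore lowers $\E[y_iy_j]$. So $\E[y_iy_j\mid z]$ lies between $0$ and its value for the chain with potential $\bar U$.

Let $\mathsf T=e^{-\delta\bar U/2}P_\delta\,e^{-\delta\bar U/2}$. This is a compact non-negative operator on $L^2(\R)$ with a positive kernel. Let $\Lambda_0>\Lambda_1$ be its two largest eigenvalues, and let $\psi>0$ be the normalized top eigenfunction, which is even. Consider the stationary chain with density proportional to $\psi(y_0)\prod_i\mathsf T(y_i,y_{i+1})\psi(y_N)$. Adding the potential $S(y_0^2+y_N^2)$ and letting $S\to\infty$ produces the chain with zero boundary values, and again lowers correlations. As $r\psi(r)$ is orthogonal to $\psi$, we obtain
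\begin{equation}\label{cov}
0\le\Cov(x_i,x_j)\le\|r\psi\|^2_{L^2(\R)}\,(\Lambda_1/\Lambda_0)^{|i-j|}.
\end{equation}

The kernel of $\mathsf T^n$ is $p_1(r-r')\,\E e^{-I_n}$, where $I_n$ is the trapezoidal sum of $\bar U$ along a Brownian bridge from $r$ to $r'$ in unit time. Since $\bar U(r)\ge|r|-C$,
\[
\mathsf T^n(r,r')\le C\,p_1(r-r')\,e^{-|r+r'|/2}.
\]
By dominated convergence, $\mathsf T^n$ converges in Hilbert--Schmidt norm to an operator with a strictly positive kernel. The top eigenvalue of the limit is simple, by the Perron--Frobenius theorem. Hence $\Lambda_0^n\ge1/C$ and $(\Lambda_1/\Lambda_0)^n\le e^{-\kappa}$ for large $n$. The kernel bound and $\psi=\Lambda_0^{-n}\mathsf T^n\psi$ also give $\|r\psi\|_{L^2(\R)}\le C$. Now \eqref{cov} yields $\max_i\delta\sum_j|\Cov(x_i,x_j)|\le C_4$, and Schur's test proves the claim.

\medskip
\textbf{Step 2.} We deduce a uniform convergence rate on the lattice, using the stochastic localization argument of Chen and Eldan \cite{CE22}.

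Let $x$ have law $\pi$, let $B'$ be an independent Brownian motion, and let $\pi_s$ be the conditional law of $x$ given $h=sx+B'_s$. It equals $\pi_{s,h}$. Let $\varphi$ be smooth, bounded and bounded away from zero. Then $\pi_s(\varphi)$ is a martingale whose quadratic variation has density $|\Cov_{\pi_s}(\varphi,x)|^2$. By Step 1, the logarithmic Laplace transform of $\pi_s$ has Hessian at most $C_4$. The variational formula for the entropy then gives
\[
|\Cov_{\pi_s}(\varphi,x)|^2\le2C_4\,\pi_s(\varphi)\Ent_{\pi_s}\varphi .
\]
By It\^o's formula,
\[
\frac d{ds}\E\Ent_{\pi_s}\varphi=-\frac12\E\frac{|\Cov_{\pi_s}(\varphi,x)|^2}{\pi_s(\varphi)}\ge-C_4\,\E\Ent_{\pi_s}\varphi .
\]
At $s=2K+1$ the potential of $\pi_s$ has Hessian at least $1$. The Bakry--\'Emery criterion and $\E\pi_s=\pi$ give
\[
\Ent_\pi\varphi\le\tfrac12e^{C_4(2K+1)}\,\pi\big(|\nabla\varphi|^2/\varphi\big).
\]

Let $\nu_t$ be the law of $X(t)$ and $\mathcal H_t$ its relative entropy with respect to $\pi$. This logarithmic Sobolev inequality implies $\mathcal H_t\le e^{-\kappa(t-1)}\mathcal H_1$ for $t\ge1$. By the Otto--Villani theorem \cite{OV00} it also implies $W_2(\nu_t,\pi)^2\le C\mathcal H_t$. The bound $\nabla^2H\ge-2K$ gives $\mathcal H_1\le C_KW_2(\nu_0,\pi)^2$ \cite[Section 4]{BGL01}. Together,
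\[
W_2(\nu_t,\pi)\le Ce^{-\kappa t}W_2(\nu_0,\pi),\qquad t\ge1 .
\]

Fix $t_0\ge1$ with $Ce^{-\kappa t_0}\le\frac12$, and let $X^0$ start from $0$. The triangle inequality gives $\int|x|^2d\pi\le4\,\E|X^0(t_0)|^2$. Let $\zeta$ be the solution from $0$ with $b=0$. Its coordinates are centred Gaussian with variance at most $C\sqrt t$. If $\Delta_\delta$ is the discrete Dirichlet Laplacian, the maximum principle gives, for every $i$,
\[
|X^0_i(t)-\zeta_i(t)|\le\int_0^te^{K(t-s)}\sum_j\big(e^{(t-s)\Delta_\delta/2}\big)_{ij}\,|b(\zeta_j(s))|\,ds .
\]
So $\E|X^0(t_0)|^2\le C\ell$. Consequently, any two solutions $X^\pm$ whose initial coordinates lie in $[-M,M]$ satisfy
\begin{equation}\label{lattice}
|\E X^+(t)-\E X^-(t)|\le CM\sqrt\ell\,e^{-\kappa t},\qquad t\ge1 .
\end{equation}

\medskip
\textbf{Step 3.} We return to the line.

Take $\chi\in C_c^\infty(-\ell,\ell)$ with $\one_{[-\ell+1,\ell-1]}\le\chi\le1$. Let $u_\ell^\pm$ solve \eqref{spde} on $[-\ell,\ell]$ with zero boundary values and initial values $\pm M\chi$. For Lipschitz coefficients, the linearly interpolated finite difference scheme converges to $u^\pm_\ell(t,x)$ in $L^2(\Omega)$ at each point \cite[Theorem 3.1]{Gy98}. By \eqref{lattice} and Fatou's lemma,
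\[
\int_0^1|\E u^+_\ell(t,x)-\E u^-_\ell(t,x)|\,dx\le CM\sqrt\ell\,e^{-\kappa t}.
\]

On $(-\ell,\ell)$, the difference $z=u^{\pm M}-u^\pm_\ell$ solves $\partial_tz=\frac12\partial_{xx}z+\beta z$ pathwise, with $\beta$ bounded and $\beta\le K$. Its initial value is bounded by $M$ and vanishes on $[-\ell+1,\ell-1]$. Its boundary values are those of $u^{\pm M}$, and $\E|u^{\pm M}(s,x)|\le CMe^{Ks}$. This last bound follows from \eqref{L1} and the proof of Proposition \ref{moments}, where one can take $f=0$, $p=1$ and $\vartheta=\alpha$. The Feynman--Kac formula, with a Brownian motion $B''$ independent of $W$, now gives for $x\in[0,1]$
\[
\E|z(t,x)|\le CMe^{2Kt}\,\PP\Big(\sup_{s\le t}|B''_s|\ge\ell-2\Big)\le CMe^{2Kt-(\ell-2)^2/2t}.
\]
Choose $\ell=\lceil t^2\rceil+2$. Since $\E u^M(t,x)-\E u^{-M}(t,x)=d_\sigma(t;M)$ for every $x$, we conclude that
\[
d_\sigma(t;M)\le CM\big(te^{-\kappa t}+e^{2Kt-t^3/2}\big).
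\]
This proves the proposition, with a smaller $\kappa$.
\end{proof}

\end{document}
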